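\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}

\title[Rayleigh-Taylor Instability]
{A Short Proof of the Rayleigh-Taylor Instability for the Two-Phase Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pr\"uss and Simonett proved, in an $L_p$-setting, that a flat interface between two viscous capillary fluids is unstable if the upper fluid is the heavier one. We give a proof that needs no spectral theory, no parameterization of the phase manifold and no abstract instability theorem. The unstable solutions are started from equilibrium by a brief forcing and are obtained from one contraction argument. They leave a neighborhood of the equilibrium even in the norm of $L_p$.
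\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let two viscous incompressible fluids fill the parts
\[
\Omega_1(t)=\{(x,y): y<h(t,x)\},\qquad \Omega_2(t)=\{(x,y): y>h(t,x)\}
\]
of $\R^n\times\R$. We write $\Omega(t)$ for the union of these sets and $\Gamma(t)$ for their common boundary. The density $\rho$ and the viscosity $\mu$ take constant values $\rho_i,\mu_i$ in $\Omega_i(t)$. With surface tension $\sigma$ and gravitational acceleration $\gamma_a$, the equations of motion are
\begin{equation}
\label{NS}
\left\{
\begin{aligned}
\rho\big(\partial_tu+(u\cdot\nabla)u\big)-\mu\Delta u+\nabla q&=0 &&\text{in }\Omega(t)\\
{\rm div}\,u&=0 &&\text{in }\Omega(t)\\
-\jump{(\mu D(u)-qI)\nu}&=(\sigma\kappa+\beta h)\nu &&\text{on }\Gamma(t)\\
\jump{u}=0,\qquad V&=u\cdot\nu &&\text{on }\Gamma(t)\\
u(0)=u_0,\quad h(0)&=h_0.
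\end{aligned}
\right.
\end{equation}
Here $u$ is the velocity, $D(u)=\nabla u+(\nabla u)^{\sf T}$, $q$ is the pressure plus $\rho\gamma_ay$, and
\[
\beta:=(\rho_2-\rho_1)\gamma_a .
\]
The interface has upward unit normal $\nu$, normal velocity $V$ and curvature $\kappa={\rm div}_x\big(\nabla h/\sqrt{1+|\nabla h|^2}\big)$. The bracket $\jump{\cdot}$ is the upper trace minus the lower trace. Initial values have to satisfy the compatibility conditions
\begin{equation}
\label{comp}
{\rm div}\,u_0=0\ \text{ in }\Omega(0),\qquad
\jump{u_0}=0\ \text{ and }\ \jump{\mu D(u_0)\nu}\parallel\nu\ \text{ on }\Gamma(0).
\end{equation}

Local well-posedness of \eqref{NS} was established by Pr\"uss and Simonett, in \cite{PS1} without gravity and in \cite{PS2} with gravity. By a solution we always mean one in their regularity class $\EE$, which is recalled in Section 2.

The linear theory of the Rayleigh-Taylor instability is classical, see \cite{Ch}. Nonlinear instability for \eqref{NS} was proved in \cite{PS3}. Later, Wang and Tice \cite{WT} treated horizontally periodic layers by energy estimates and the bootstrap method of Guo and Strauss \cite{GS}. Their proof uses the sharp linear growth rate, and a correction of the initial values, taken from \cite{JT}, that restores the compatibility conditions. We refer to \cite{JJZ} for further results in this direction and to Wilke \cite{Wi} for cylindrical domains.

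The aim of this note is a simpler proof of the main result of \cite{PS3}, in the following slightly stronger form.

\begin{theorem}
\label{RT}
Let $p>n+3$, let $\rho_2>\rho_1>0$ and $\mu_1,\mu_2,\sigma,\gamma_a>0$. Then there is $\ve_0>0$ with the following property. For every $\delta>0$ one can find $a>0$ and initial values $(u_0,h_0)$ satisfying \eqref{comp} and
\[
\|u_0\|_{W^{2-2/p}_p(\Omega(0))}+\|h_0\|_{W^{3-2/p}_p(\R^n)}\le\delta,
\]
such that \eqref{NS} has a unique solution on $[0,a]$, and for some $t_0\in(0,a]$
\[
\|u(t_0)\|_{L_p(\R^{n+1})}+\|h(t_0)\|_{L_p(\R^n)}\ge\ve_0 .
\]
\end{theorem}

This contains \cite[Theorem 1.2]{PS3}, where the last inequality is stated for the larger norm of $W^{2-2/p}_p\times W^{3-2/p}_p$.

There are two obstacles: the conditions \eqref{comp} are nonlinear, and the linearization has no spectral gap. In \cite{PS3} the manifold defined by \eqref{comp} is parameterized by means of a stationary Stokes problem in trace spaces. The unstable spectrum is determined from the boundary symbol by functional calculus, and Henry's theorem \cite[Theorem 5.1.5]{He} is applied to the time-one map.

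We replace these steps by two observations. First, we do not prescribe initial values. We start from equilibrium, let a right-hand side act for two units of time, and take the state reached as $(u_0,h_0)$. It satisfies \eqref{comp} because it lies on a solution. Second, the linear growth rate need not be identified. Let $\alpha_k$ be the largest linear response at time $k$ to such a forcing of unit size, and let $r=\limsup\alpha_k^{1/k}$. If $1<s<r<s^2$, then $\alpha_ks^{-k}$ sets a new record infinitely often. A forcing that is nearly optimal at a record time produces a linear solution which dominates the quadratic terms up to that time. So it is enough to know that $1<r<\infty$, and for $r>1$ one exponentially growing solution suffices.

Apart from standard facts on Sobolev spaces, we quote only the basic well-posedness estimates for the problem \emph{without gravity} from \cite{PS1}, on which \cite{PS3} relies as well. Several ideas are borrowed. Comparing a growth rate with its square underlies \cite{He} and \cite{GS}, and it is explicit in \cite{WT} that more than half of the maximal exponent suffices. The weighted fixed point argument is of Lyapunov-Perron type, and working with functions that vanish in the past is a familiar way to avoid compatibility conditions. The variational construction of modes and their superposition follow \cite{Ch,GT}, with the scaling and the monotonicity argument of \cite[Section 3]{PS3}.

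%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Problem on a Flat Interface}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We compose $u$ and $q$ with the map $(x,y)\mapsto(x,y+h(t,x))$. The resulting functions on $\dot\R^{n+1}=\{(x,y):y\ne0\}$ are called $u=(v,w)$ and $\pi$, where $w$ is the vertical component. Put $z=(u,\pi,h)$. For $\beta=0$ the equations in \eqref{NS} become $L_0z=N_0(z)$, see \cite[Section 2]{PS1}, where
\[
L_0z=\begin{pmatrix}
\rho\partial_tu-\mu\Delta u+\nabla\pi\\
{\rm div}\,u\\
\big(-\jump{\mu(\partial_yv+\nabla_xw)},\ \jump{\pi-2\mu\partial_yw}-\sigma\Delta h\big)\\
\partial_th-w|_{y=0}
\end{pmatrix}
\]
and $N_0(z)=\big(F,\ \nabla h\cdot\partial_yv,\ (G_v,G_w),\ -v|_{y=0}\cdot\nabla h\big)$, with
\begin{align*}
F&=\mu\big(|\nabla h|^2\partial_y^2u-2(\nabla h\cdot\nabla_x)\partial_yu-\Delta h\,\partial_yu\big)
+\partial_y\pi\,(\nabla h,0)\\
&\quad+\rho(\partial_th+v\cdot\nabla h)\partial_yu-\rho(u\cdot\nabla)u,\\
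G_v&=|\nabla h|^2\jump{\mu\partial_yv}-\jump{\mu(\nabla_xv+(\nabla_xv)^{\sf T})}\nabla h\\
&\quad+\big(\nabla h\cdot\jump{\mu\partial_yv}-\jump{\mu\partial_yw}+\jump{\pi}-\sigma\kappa\big)\nabla h,\\
G_w&=|\nabla h|^2\jump{\mu\partial_yw}-\nabla h\cdot\jump{\mu(\partial_yv+\nabla_xw)}+\sigma(\kappa-\Delta h).
\end{align*}
Gravity replaces $\sigma\kappa$ by $\sigma\kappa+\beta h$. Hence the full problem is $Lz=N(z)$, where
\[
L=L_0-B,\quad Bz=\big(0,0,(0,\beta h),0\big),\quad
N(z)=N_0(z)-\big(0,0,(\beta h\nabla h,0),0\big).
\]
Both $L$ and $N$ are local in time and commute with time shifts.

Let $p>n+3$ and let $J$ be a compact interval. We use Slobodeckii norms for the spaces $W^s_p$, do not distinguish between scalar and vector valued functions, and set
\begin{align*}
\EE_1(J)&=\{u\in H^1_p(J;L_p(\R^{n+1}))\cap L_p(J;H^2_p(\dot\R^{n+1})):\jump{u}=0\},\\
\EE_2(J)&=L_p(J;\dot H^1_p(\dot\R^{n+1})),\\
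\EE_3(J)&=\FF_3(J)=W^{1/2-1/2p}_p(J;L_p(\R^n))\cap L_p(J;W^{1-1/p}_p(\R^n)),\\
\EE_4(J)&=W^{2-1/2p}_p(J;L_p(\R^n))\cap H^1_p(J;W^{2-1/p}_p(\R^n))\cap L_p(J;W^{3-1/p}_p(\R^n)),\\
\FF_1(J)&=L_p(J\times\R^{n+1}),\\
\FF_2(J)&=H^1_p(J;\dot H^{-1}_p(\R^{n+1}))\cap L_p(J;H^1_p(\dot\R^{n+1})),\\
\FF_4(J)&=W^{1-1/2p}_p(J;L_p(\R^n))\cap L_p(J;W^{2-1/p}_p(\R^n)).
\end{align*}
Let $\FF(J)=\prod_i\FF_i(J)$, and let $\EE(J)$ be the Banach space of all $z$ with $(u,\pi,\jump{\pi},h)\in\prod_i\EE_i(J)$. Pressures that differ by a function of $t$ alone are identified. Smooth functions of $t$ are multipliers in these spaces. If the interiors of two intervals meet, the norm on their union is equivalent to the sum of the two norms. The map $z\mapsto(u,h)$ is bounded from $\EE(J)$ into $C(J;X)$, where
\begin{equation}
\label{trace}
X:=W^{2-2/p}_p(\dot\R^{n+1})\times W^{3-2/p}_p(\R^n)\hookrightarrow BU\!C^1(\dot\R^{n+1})\times BU\!C^2(\R^n).
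\end{equation}

The time traces of $z\in\EE(J)$ are those of $u,\jump{\pi},h,\partial_th$, and the time traces of $f\in\FF(J)$ are those of its last three components. Extension by zero across an endpoint is a bounded operation on the elements whose traces vanish there. For the left endpoint these elements form the subspaces ${_0\EE}(J)$ and ${_0\FF}(J)$.

The result that we quote reads as follows.

\begin{theorem}[{\cite[Theorem 5.1 and Proposition 6.2]{PS1}}]
\label{quoted}
Let $p>n+3$ and $\rho_i,\mu_i,\sigma>0$, and let $J$ be a compact interval. Then
\begin{itemize}
\item[(a)] $L_0:{_0\EE}(J)\to{_0\FF}(J)$ is an isomorphism;
\item[(b)] $N_0:\EE(J)\to\FF(J)$ is real analytic, with $N_0(0)=0$ and $N_0'(0)=0$.
\end{itemize}
\end{theorem}

The extension to $\beta\neq0$ is known \cite{PS2}. We include a short derivation.

\begin{proposition}
\label{gravity}
Theorem \ref{quoted} also holds for $L$ and $N$.
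\end{proposition}

\begin{proof}
The space $H^1_p(J\times\R^n)$ is an algebra, it embeds into $\FF_3(J)$, and it contains $h$ and $\nabla h$ for $h\in\EE_4(J)$. So $B$ is bounded and $N-N_0$ is a bounded quadratic map. This gives (b).

For (a), let $J=[0,a]$ and $R=L_0^{-1}B$. Extend $z\in{_0\EE}(J)$ by zero to $t<0$, and put $m_z(t)=\|z\|^p_{\EE([t-a,t])}$ for $t\in J$. We apply Theorem \ref{quoted}(a) on $[t-a,t]$ and use that $\EE_4(J)$ embeds into $C^1(J;L_p)\cap C(J;H^1_p)$. This yields
\[
m_{Rz}(t)\le C\int_0^t\big(\|\partial_th(t')\|_{L_p}^p+\|h(t')\|^p_{H^1_p}\big)\,dt'\le C_1\int_0^tm_z(t')\,dt',
\]
with constants independent of $t$. By iteration $\|R^j\|^p\le C(C_1a)^j/j!$. Hence $L=L_0(I-R)$ is invertible.
\end{proof}

In particular, there are $\varrho,C>0$ such that on every interval $J$ of length $2$
\begin{equation}
\label{quad}
\|N(z)-N(\bar z)\|_{\FF(J)}\le C\big(\|z\|_{\EE(J)}+\|\bar z\|_{\EE(J)}\big)\|z-\bar z\|_{\EE(J)}
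\end{equation}
whenever $z$ and $\bar z$ have norm at most $\varrho$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Growing Solution of the Linearization}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We write $\EE_{\rm loc}$ for the functions of $t\in\R$ that belong to $\EE(J)$ for every $J$, and define $\FF_{\rm loc}$ likewise. The hypothesis $\rho_2>\rho_1$ enters only through the next result.

\begin{proposition}
\label{growing}
Let $\beta>0$. Then there are $z=(u,\pi,h)\in\EE_{\rm loc}$ and $c,\lambda_0>0$ such that $Lz=0$ and $h(t,0)\ge ce^{\lambda_0t}$ for $t\ge0$.
\end{proposition}

\begin{proof}
(i) For $\zeta\in[1,2]$ the form
\[
b_\zeta(\phi,\psi)=\int_\R\Big(\zeta\rho\,(\phi\psi+\phi'\psi')+4\mu\,\phi'\psi'+\mu\,(\phi''+\phi)(\psi''+\psi)\Big)\,dy
\]
is an equivalent scalar product on the real space $H^2_2(\R)$. By the Riesz representation theorem there is a unique $\phi=\phi_\zeta\in H^2_2(\R)$ with
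\begin{equation}
\label{riesz}
b_\zeta(\phi,\psi)=\psi(0)\quad\text{for all }\psi\in H^2_2(\R),
\end{equation}
and it depends continuously on $\zeta$. By the Cauchy-Schwarz inequality,
$\phi_\zeta(0)=\max_{\psi\ne0}\psi(0)^2/b_\zeta(\psi,\psi)$. This number is positive and nonincreasing in $\zeta$.

Put $A=\mu(\phi''+\phi)$ and $Q=A'-(\zeta\rho+4\mu)\phi'$, in the sense of distributions on $\R$. Then \eqref{riesz} says that $Q'=\delta_0-\zeta\rho\phi-A$, with $\delta_0$ the Dirac measure. So $Q$ is a function that is continuous except for a unit jump at $0$, and consequently $A$ is continuous. In terms of $P=Q+2\mu\phi'$ we obtain
\begin{equation}
\label{ode}
\begin{gathered}
P=\mu(\phi'''-\phi')-\zeta\rho\phi',\qquad P'=\mu(\phi''-\phi)-\zeta\rho\phi\qquad(y\ne0),\\
\jump{\phi}=\jump{\phi'}=\jump{\mu(\phi''+\phi)}=0,\qquad\jump{P-2\mu\phi'}=1 .
\end{gathered}
\end{equation}
On each half-line, \eqref{ode} expresses $\phi''''$ as a linear combination of $\phi$ and $\phi''$. Therefore $\phi$ and $P$ lie in $H^m_2(\R\setminus\{0\})$ for every $m$, and depend continuously on $\zeta$ in these spaces.
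\medskip\\
(ii) For $\xi\in\R^n\setminus\{0\}$ let $\tau=|\xi|$ and $\lambda=\zeta\tau^2$, and define $z_\xi$ by
\[
(v,w,\pi,h)=e^{\lambda t+i\xi\cdot x}\Big(\frac{i\xi}{\tau}\phi'(\tau y),\ \phi(\tau y),\ \tau P(\tau y),\ \frac{\phi(0)}{\lambda}\Big).
\]
Clearly ${\rm div}\,u=0$ and $\partial_th=w|_{y=0}$. The first line of \eqref{ode} gives the horizontal and the vertical momentum equation. The second line gives $\jump{u}=0$ and the tangential stress condition, and it reduces the normal stress condition to $\tau=(\beta-\sigma\tau^2)\phi(0)/\lambda$. Thus $Lz_\xi=0$, provided that
\begin{equation}
\label{disp}
\frac{\zeta}{\phi_\zeta(0)}=\frac{\beta-\sigma\tau^2}{\tau^3}.
\end{equation}
The left side is positive, continuous and strictly increasing in $\zeta$. The right side is a decreasing homeomorphism of $(0,\sqrt{\beta/\sigma})$ onto $(0,\infty)$. So \eqref{disp} defines a continuous function $\zeta:[\tau_1,\tau_2]\to[1,2]$ for some $0<\tau_1<\tau_2$.
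\medskip\\
(iii) With $\zeta=\zeta(|\xi|)$ we set
\[
z=\int_{\tau_1\le|\xi|\le\tau_2}z_\xi\,d\xi .
\]
This function solves $Lz=0$, and it is real because $z_{-\xi}=\overline{z_\xi}$. By Plancherel's theorem in $x$, its components are smooth in $t$ with values in $H^m_2(\dot\R^{n+1})$, respectively $H^m_2(\R^n)$, for every $m$. Since $p\ge2$, Sobolev embedding gives $z\in\EE_{\rm loc}$. Finally, $\phi(0)/\lambda>0$ and $\lambda\ge\tau_1^2$ on the domain of integration, so that $h(t,0)\ge h(0,0)e^{\tau_1^2t}>0$ for $t\ge0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Growth Rate of the Linearization}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For $k\in\ZZ$ let $J_k=[k,k+2]$, and put
\[
|z|_k=\|z\|_{\EE(J_k)},\quad |f|_k=\|f\|_{\FF(J_k)},\quad
\langle z\rangle_k=\max_{t\in J_k}\big(\|u(t)\|_{L_p}+\|h(t)\|_{L_p}\big).
\]
Note that $\langle z\rangle_k\le C|z|_k$. Here and below, constants do not depend on the position of the interval.

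Let $\cF_j$ be the space of all $f\in\FF_{\rm loc}$ that vanish outside $J_j$. For $f\in\cF_j$, Proposition \ref{gravity} provides a unique $z\in\EE_{\rm loc}$ with $Lz=f$ and $z=0$ for $t\le j$. We denote it by $L^{-1}f$. The numbers
\[
\alpha_k:=\sup\big\{|L^{-1}f|_k:\ f\in\cF_0,\ |f|_0\le1\big\}
\]
are finite by the same proposition, and $\alpha_k=0$ for $k\le-2$. A time shift shows that
\begin{equation}
\label{response}
|L^{-1}f|_k\le\alpha_{k-j}|f|_j,\qquad f\in\cF_j .
\end{equation}
We fix a smooth function $\theta$ with $\theta(t)=0$ for $t\le0$ and $\theta(t)=1$ for $t\ge1$, and write $\theta_j(t)=\theta(t-j)$.

\begin{proposition}
\label{rate}
Let $\beta>0$.
\begin{itemize}
\item[(a)] The number $r:=\limsup_{k\to\infty}\alpha_k^{1/k}$ satisfies $1<r<\infty$.
\item[(b)] There is $C_0>0$ such that $|z|_{j+1}\le\frac14|z|_j+C_0\langle z\rangle_j$ whenever $z\in\EE_{\rm loc}$ and $Lz=0$ for $t\ge j$.
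\end{itemize}
\end{proposition}

\begin{proof}
Let $z$ be as in (b). Then $L(\theta_jz)=\theta_j'\,(\rho u,0,0,h)$ belongs to $\cF_j$. Moreover, $\theta_jz$ vanishes for $t\le j$ and equals $z$ for $t\ge j+1$. So \eqref{response} gives, for $k\ge j+1$,
\begin{equation}
\label{cut}
|z|_k\le C\alpha_{k-j}\big(\|u\|_{\FF_1(J_j)}+\|h\|_{\FF_4(J_j)}\big)\le C'\alpha_{k-j}|z|_j .
\end{equation}
Assertion (b) follows from the first inequality with $k=j+1$ and the interpolation inequality
\[
\|h\|_{\FF_4(J_j)}\le\eta\|h\|_{\EE_4(J_j)}+C_\eta\|h\|_{L_p(J_j\times\R^n)},\qquad\eta>0 .
\]
Next we apply \eqref{cut} to $z=L^{-1}f$ with $f\in\cF_0$. We get $\alpha_{j+1}\le C'\alpha_1\alpha_j$ for $j\ge2$, hence $r<\infty$. Finally, for the solution of Proposition \ref{growing}, \eqref{trace} and \eqref{cut} with $j=0$ yield
\[
ce^{\lambda_0k}\le h(k,0)\le C|z|_k\le CC'\alpha_k|z|_0,\qquad k\ge1 .
\]
Hence $r\ge e^{\lambda_0}>1$.
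\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Main Result}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\noindent
(i) We first select a linear solution. Let $s=r^{2/3}$, so that $1<s<r<s^2$. Then
\[
\Sigma:=\sum_{k\in\ZZ}\alpha_ks^{-2k}<\infty,
\]
whereas the sequence $(\alpha_ks^{-k})_{k\ge0}$ is unbounded. Hence there are arbitrarily large integers $K\ge4$ with $\alpha_K>0$ and
\[
\alpha_ks^{-k}\le\alpha_Ks^{-K},\qquad0\le k\le K .
\]
Take such a $K$. \emph{All constants below, and all smallness conditions on $\ve$, are independent of $K$.}

Choose $f\in\cF_0$ with $|f|_0\le1$ and $|L^{-1}f|_K\ge\alpha_K/2$, and put $z_*=L^{-1}f/\alpha_K$. Then $Lz_*=0$ for $t\ge2$, $|z_*|_K\ge1/2$, and $|z_*|_k\le\alpha_k/\alpha_K\le s^{k-K}$ for $0\le k\le K$. We equip $\EE([0,K+2])$ with the equivalent norm
\[
\|z\|:=\max_{0\le k\le K}s^{K-k}|z|_k .
\]
The bounds just stated and Proposition \ref{rate}(b) with $j=K-1$ give
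\begin{equation}
\label{zstar}
\|z_*\|\le1,\qquad\langle z_*\rangle_{K-1}\ge\frac1{4C_0}.
\end{equation}
(ii) Next we solve the nonlinear problem near $\ve z_*$. The function $\chi_j=\theta_j-\theta_{j+1}$ vanishes outside $J_j$, and $\sum_{j=0}^K\chi_j=1$ on $[1,K+1]$. For $\ve>0$ we define a map $T$ on $\EE([0,K+2])$ by
\[
T(z)=\ve z_*+\sum_{j=0}^KL^{-1}\big(\chi_jN(z)\big),
\]
where $\chi_jN(z)$ is extended by zero to an element of $\cF_j$. If $\|z\|,\|\bar z\|\le\varrho$ and $0\le k\le K$, then \eqref{response} and \eqref{quad} imply
\[
s^{K-k}|T(z)-T(\bar z)|_k\le C\big(\|z\|+\|\bar z\|\big)\|z-\bar z\|\sum_{j=0}^K\alpha_{k-j}\,s^{K-k}s^{2(j-K)} .
\]
Since $s^{K-k}s^{2(j-K)}=s^{k-K}s^{-2(k-j)}\le s^{-2(k-j)}$, the sum is at most $\Sigma$. With $M=C\Sigma$ we have shown that
\[
\|T(z)-T(\bar z)\|\le M\big(\|z\|+\|\bar z\|\big)\|z-\bar z\| .
\]
Also $T(0)=\ve z_*$ has norm at most $\ve$. If $2\ve\le\varrho$ and $8M\ve\le1$, then $T$ is a contraction of the ball $\|z\|\le2\ve$ into itself. Its fixed point $z$ satisfies
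\[
Lz=N(z)\ \text{ on }[2,K+1],\qquad\|z\|\le2\ve,\qquad\|z-\ve z_*\|\le4M\ve^2 .
\]
For small $\ve$ it follows from these bounds and \eqref{zstar} that
\begin{gather}
\label{small}
\|(u(2),h(2))\|_X\le C|z|_0\le2C\ve s^{-K},\\
\label{large}
\langle z\rangle_{K-1}\ge\frac{\ve}{4C_0}-C\ve^2\ge\frac{\ve}{8C_0}.
\end{gather}
(iii) We check that $z$ is determined by $(u(2),h(2))$. Let $\bar z\in\EE([2,b])$, $b\le K+1$, be any solution with the same values of $u$ and $h$ at $t=2$. The kinematic condition and the normal stress condition show that $\partial_th$ and $\jump{\pi}$ agree at $t=2$ as well. So $d=\bar z-z$ can be extended by zero to an element of $\EE([0,b])$, and
\[
Ld=N(z+d)-N(z)\quad\text{on }[0,b].
\]
Let $[0,t_*]$ be the largest initial interval on which $d$ vanishes, and suppose that $t_*<b$. Then $m(t)=\|d\|_{\EE([t-2,t])}$ tends to $0$ as $t\downarrow t_*$, while $\|z\|_{\EE([t-2,t])}\le C\ve$. For $t$ close to $t_*$ and small $\ve$, Proposition \ref{gravity} and \eqref{quad} on $[t-2,t]$ give
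\[
m(t)\le C\big(\ve+m(t)\big)m(t)\le\tfrac12m(t).
\]
Thus $m(t)=0$, contrary to the choice of $t_*$. Hence $\bar z=z$.
\medskip\\
(iv) Now fix $\ve$ as required in (ii) and (iii), and set $\ve_0=\ve/(8C_0)$. We move the time $t=2$ to the origin and undo the change of variables of Section 2. Then $z$ becomes a solution of \eqref{NS} on $[0,a]$, $a=K-1$, with some initial values $(u_0,h_0)$. It is unique by (iii).

The conditions \eqref{comp} are consequences of the equations, so they hold at almost every time. In the flat variables they involve only $u$, $\nabla u$ and $\nabla h$, which are continuous in $t$ by \eqref{trace}. They therefore hold at every time, and in particular for $(u_0,h_0)$.

By \eqref{small} and \eqref{trace}, $h_0$ is bounded in $BU\!C^2(\R^n)$ uniformly in $K$. So, by the chain rule, the change of variables increases the $W^{2-2/p}_p$-norm at most by a fixed factor, and
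\[
\|u_0\|_{W^{2-2/p}_p(\Omega(0))}+\|h_0\|_{W^{3-2/p}_p(\R^n)}\le Cs^{-K}.
\]
This is at most $\delta$ if $K$ is chosen large enough in (i). The change of variables preserves Lebesgue measure, and hence $L_p$-norms. Therefore \eqref{large} provides $t_0\in[K-3,K-1]\subset(0,a]$ with
\[
\|u(t_0)\|_{L_p(\R^{n+1})}+\|h(t_0)\|_{L_p(\R^n)}\ge\ve_0 .
\]
This proves Theorem \ref{RT}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Ch} S.~Chandrasekhar,
\emph{Hydrodynamic and Hydromagnetic Stability}.
Clarendon Press, Oxford, 1961.

\bibitem{GS} Y.~Guo, W.~Strauss,
Instability of periodic BGK equilibria.
\emph{Comm. Pure Appl. Math.} \textbf{48} (1995), 861--894.

\bibitem{GT} Y.~Guo, I.~Tice,
Linear Rayleigh-Taylor instability for viscous, compressible fluids.
\emph{SIAM J. Math. Anal.} \textbf{42} (2010), 1688--1720.

\bibitem{He} D.~Henry,
\emph{Geometric Theory of Semilinear Parabolic Equations}.
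Lecture Notes in Math. 840, Springer, Berlin, 1981.

\bibitem{JT} J.~Jang, I.~Tice,
Instability theory of the Navier-Stokes-Poisson equations.
\emph{Anal. PDE} \textbf{6} (2013), 1121--1181.

\bibitem{JJZ} F.~Jiang, S.~Jiang, W.~Zhan,
Instability of the abstract Rayleigh-Taylor problem and applications.
arXiv:1811.11610.

\bibitem{PS1} J.~Pr\"uss, G.~Simonett,
On the two-phase Navier-Stokes equations with surface tension.
\emph{Interfaces Free Bound.} \textbf{12} (2010), 311--345. arXiv:0908.3327.

\bibitem{PS2} J.~Pr\"uss, G.~Simonett,
Analytic solutions for the two-phase Navier-Stokes equations with surface tension and gravity.
In \emph{Parabolic Problems}, Progr. Nonlinear Differential Equations Appl. 80, Birkh\"auser, Basel, 2011, 507--540. arXiv:0908.3332.

\bibitem{PS3} J.~Pr\"uss, G.~Simonett,
On the Rayleigh-Taylor instability for the two-phase Navier-Stokes equations.
\emph{Indiana Univ. Math. J.} \textbf{59} (2010), 1853--1871. arXiv:0908.3334.

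\bibitem{WT} Y.~Wang, I.~Tice,
The viscous surface-internal wave problem: nonlinear Rayleigh-Taylor instability.
\emph{Comm. Partial Differential Equations} \textbf{37} (2012), 1967--2028. arXiv:1109.5657.

\bibitem{Wi} M.~Wilke,
On the Rayleigh-Taylor instability for the two-phase Navier-Stokes equations in cylindrical domains.
\emph{Interfaces Free Bound.} \textbf{24} (2022), 487--531.

\end{thebibliography}

\end{document}
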